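\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}{Lemma}
\newtheorem{DEFI}{Definition}
\newtheorem{CORO}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rc}{R_{\mathrm{cond}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{\bf Exact Rate-Distortion Regions for Distributed Coding\\ of Common/Innovation Signal Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Distributed compressive sensing models each signal in an ensemble as a common component plus an innovation, and it counts the real-valued measurements that separate encoders must send. The question behind that count is how many {\em bits} the encoders must send for a prescribed mean squared error. For Gaussian signals this is the quadratic Gaussian multiterminal source coding problem, which was solved in 2008 for two sensors without memory. We remove each of these two restrictions. First, we determine the entire rate-distortion region for {\em any number of sensors} that observe a memoryless Gaussian common/innovation ensemble, with arbitrary gains, variances, and distortion targets. Second, we determine the entire region for two jointly stationary Gaussian sources {\em with memory}, for every continuous positive definite spectrum. In both cases Gaussian quantization followed by binning is optimal, and in the second the frequencies can be coded separately. We also show that the two results cannot simply be merged: with seven sensors, coding independent transform coefficients together can strictly beat every scheme that codes them separately. As an application, we obtain the exact region for signals with a common unknown sparse support that the decoder must identify.
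\end{abstract}

\section{Introduction}

When several sensors observe related phenomena, much of what one of them records is implied by what the others record. A good compression system should avoid paying repeatedly for this shared information, even when the sensors cannot talk to each other. For discrete data that are reproduced exactly, the least possible cost has long been known. Sensor data, however, are real-valued and can only be reproduced approximately. This paper concerns the least possible cost in that setting.

\subsection{Distributed lossy source coding}

Slepian and Wolf~\cite{SW} characterized the rates at which separate encoders can describe correlated discrete sources without loss. The natural lossy counterpart of their scheme quantizes each source and then bins the quantized values, as proposed by Berger and Tung~\cite{BT}. Whether this is optimal is a long-standing question, even for Gaussian sources under mean squared error (MSE).

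Wagner, Tavildar, and Viswanath~\cite{WTV} proved that it is optimal for two memoryless scalar Gaussian sources. A sensor network departs from their setting in two ways: it has more than two sensors, and its signals are correlated in time. To our knowledge, when every signal must be reproduced, only partial results have been available in either direction; we review them in Section~\ref{sec:related}.

\subsection{Distributed compressive sensing (DCS)}

Baron, Duarte, Wakin, Sarvotham, and Baraniuk~\cite{DCS} introduced DCS to address distributed compression with many sensors and with both intra- and inter-signal correlation. Their models write signal $j$ as $x_j=z_C+z_j$, where the {\em common component} $z_C$ is shared and the {\em innovation} $z_j$ is private. Their bounds have one inequality for each set of sensors. The set must supply enough measurements for its own innovations and for the part of $z_C$ that the other sensors cannot reveal.

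These bounds count real numbers of unlimited precision. The tradeoff between bits and distortion is left open in~\cite{DCS}.

\subsection{Contributions}

We determine that tradeoff exactly for two broad classes of Gaussian ensembles.

The first class consists of memoryless common/innovation ensembles with any number of sensors (Theorem~\ref{th:many}). No symmetry or high-resolution assumption is made, and we obtain the whole region rather than only the sum rate. The region has the same form as the DCS bounds, with logarithms of precision ratios in place of dimensions. Both the two-encoder theorem of~\cite{WTV} and the solution of the Gaussian CEO problem~\cite{Oo05,PTR} are special cases.

The second class consists of two sensors whose signals have independent transform coefficients with arbitrary, unequal covariances (Theorem~\ref{th:two}). This gives the region for two jointly stationary Gaussian processes (Corollary~\ref{cor:stat}), a distributed version of reverse water-filling.

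One might expect that any number of sensors can code independent coefficients separately without loss. Theorem~\ref{th:fail} shows that this is false.

\subsection{Paper organization}

Section~\ref{sec:back} states the known results that we use and reviews related work. Section~\ref{sec:models} defines the signal models, and Section~\ref{sec:bounds} states the main theorems. Section~\ref{sec:apps} applies them to sparse signals and to stationary processes, and Section~\ref{sec:disc} concludes. The proofs are in the appendices.

\section{Source Coding Background}\label{sec:back}

All logarithms are natural, and rates are measured in nats.

\subsection{Quantization and binning}

Achievability in this paper comes from the following standard result. We write $\Lambda=\{1,\dots,J\}$ for the set of sensors.

\begin{THEO}{\rm\cite{BT}}\label{th:bt}
Let $J$ encoders observe i.i.d.\ copies of jointly Gaussian vectors $x_1,\dots,x_J$. Let each {\em test channel} output $U_j$ be a linear function of $x_j$ plus independent Gaussian noise. Then the distortions $\E|x_j-\E[x_j\mid U_\Lambda]|^2$ are achievable at any rates that satisfy
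\[
\sum_{j\in\Gamma}R_j\ge I(x_\Gamma;U_\Gamma\mid U_{\Lambda\setminus\Gamma})\qquad\text{for all }\Gamma\subseteq\Lambda .
\]
At the same rates, the decoder can estimate any variable that is jointly Gaussian with the sources as accurately as it could from $U_\Lambda$.
\end{THEO}

\subsection{Information and estimation in Gaussian noise}

Our converse arguments use two published results.

\begin{THEO}{\rm(Guo, Shamai, and Verd\'u~\cite{GSV})}\label{th:immse}
Let $V$ be a random vector with finite second moment, and let $Y_t=\sqrt t\,V+G$ with $G$ an independent standard Gaussian vector. Then $2I(V;Y_t)=\int_0^t\E|V-\E[V\mid Y_s]|^2\,ds$.
\end{THEO}

\begin{THEO}{\rm(Courtade's strong entropy power inequality~\cite{Cou})}\label{th:epi}
Let $Z\in\real^T$ have a density and finite second moment. Let $X=Z+G$, where $G\sim\mathcal N(0,I/c)$ is independent of $Z$, and let $Z\to X\to W$ be a Markov chain. With $r=I(X;W\mid Z)/T$,
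\begin{equation}\label{eq:epi}
e^{2h(X\mid W)/T}\ \ge\ e^{-4r}\,e^{2h(Z\mid W)/T}+e^{-2r}/c .
\end{equation}
\end{THEO}

In~\cite{Cou} this inequality appears as $e^{\frac2T(h(X)-I(Z;W))}\ge e^{\frac2T(h(Z)-I(X;W))}+e^{\frac2T h(G)}$. The two forms agree because $I(X;W)=I(Z;W)+Tr$. Here and below, differential entropy is normalized by subtracting $\frac12\log(2\pi e)$ per coordinate, so that $e^{2h}$ is the variance of a scalar Gaussian.

\subsection{Related work}\label{sec:related}

For two scalar Gaussian sources, Oohama~\cite{Oo97} solved the case in which only one source is reproduced, and~\cite{WTV} completed the region. Other proofs were given by Wang, Chen, and Wu~\cite{WCW} and by Courtade~\cite{Cou}. With more sensors, complete regions are known when the decoder wants a {\em single} variable. This variable is the common component in the CEO problem~\cite{Oo05,PTR}, and one node of a Gauss--Markov tree in~\cite{TVW}. When all signals are wanted, the sum rate is known for symmetric sources with equal distortions~\cite{WTV}, and matching bounds are known under various sufficient conditions~\cite{WCW,YZX,Oo14}.

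Distributed transform coding of Gaussian vectors was studied by Gastpar, Dragotti, and Vetterli~\cite{GDV}. Optimality of quantization and binning is known at high resolution~\cite{ZB,WC} and for weakly dependent sources~\cite{WC}. It is also known for the vector one-helper problem~\cite{RW} and the parallel CEO problem~\cite{EU}. It can fail when the decoder wants the difference of two sources~\cite{KP}. Within DCS, the measurement bounds of~\cite{DCS} are developed further in~\cite{Duarte}, and Coluccia, Roumy, and Magli~\cite{CRM} analyze the rate-distortion performance of specific schemes.

We borrow several ideas. Attaching a latent variable that makes two sources conditionally independent is due to~\cite{WTV}. Combining estimation bounds with the optimality conditions of the Gaussian scheme follows~\cite{WCW,WC}. Our entropy expansion is a conditional relative of the formula for the log-Sobolev deficit used by Eldan, Lehec, and Shenfeld~\cite{ELS}. The new step is to combine this expansion with Theorem~\ref{th:epi} in a way that certifies every boundary point.

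\section{Signal Models}\label{sec:models}

\subsection{Notation}

Sensor $j$ observes a signal $x_j\in\real^N$ with coefficients $x_j(n)$. MSE does not depend on the choice of orthonormal basis, so these may be coefficients in any known basis.

A {\em code} acts on $T$ independent snapshots of the ensemble. Sensor $j$ maps its own $T$ signals to a message $W_j$ that takes at most $e^{TR_j}$ values. From all the messages, the decoder estimates $x_j$ with expected squared error at most $D_j$ per snapshot. The {\em rate-distortion region} $\cR$ is the closure of the set of tuples $(R,D)$ attained by codes. It is convex, by time sharing. The encoders and the decoder may be arbitrary measurable maps.

\subsection{General framework}

A {\em Gaussian common/innovation ensemble} has the form
\begin{equation}\label{eq:model}
x_j(n)=h_j(n)\,z_C(n)+z_j(n),\qquad j\in\Lambda,\quad 1\le n\le N.
\end{equation}
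The variables $z_C(n)$ and $z_j(n)$ are independent centered Gaussians with arbitrary positive variances, and the gains $h_j(n)$ are nonzero constants. Unit gains give the additive form used in~\cite{DCS}. We set
\[
p_0(n)=\frac1{\Var\,z_C(n)},\qquad c_j(n)=\frac{h_j(n)^2}{\Var\,z_j(n)} .
\]
Thus $p_0(n)$ is the prior precision of $z_C(n)$, and $c_j(n)$ is the precision with which sensor $j$ sees it.

\subsection{Example models}

{\bf Memoryless ensembles.} For $N=1$, each snapshot is one time sample. This covers every covariance matrix that is a positive diagonal matrix plus a rank-one positive semidefinite matrix with no zero entries. For three sensors, these are the matrices whose correlation coefficients satisfy $0<\rho_{ik}\rho_{jk}/\rho_{ij}<1$ for distinct $i,j,k$. In this model we also allow a distortion constraint $D_0$ on $z_C$ itself.

{\bf Two sensors with memory.} Every positive definite $2\times2$ covariance with nonzero correlation can be written as in~(\ref{eq:model}), in many ways. For $J=2$, the framework therefore describes independent pairs $(x_1(n),x_2(n))$ whose variances and correlations depend arbitrarily on $n$.

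\section{Theoretical Bounds on Coding Rates}\label{sec:bounds}

\subsection{Quantifying rates and distortions}

Consider the test channels $U_j(n)=\sqrt{\gamma_j(n)}\,x_j(n)+(\text{standard Gaussian noise})$, where $\gamma_j(n)\ge0$. Such a channel conveys $z_C(n)$ with some precision $p_j(n)\in[0,c_j(n))$, and we use these precisions as parameters. For $A\subseteq\Lambda$, put
\[
q_j(n)=c_j(n)-p_j(n),\qquad P_A(n)=p_0(n)+\sum_{j\in A}p_j(n),\qquad P(n)=P_\Lambda(n).
\]

\begin{DEFI}
The {\em conditional rate} of a set $\Gamma\subseteq\Lambda$ and the {\em distortion} of signal $j$ are
\begin{align*}
\Rc(\Gamma,p)&=\frac12\sum_{n=1}^N\Big[\sum_{j\in\Gamma}\log\frac{c_j(n)}{q_j(n)}+\log\frac{P(n)}{P_{\Lambda\setminus\Gamma}(n)}\Big],\\
D_j(p)&=\sum_{n=1}^N\frac{h_j(n)^2}{c_j(n)^2}\Big[q_j(n)+\frac{q_j(n)^2}{P(n)}\Big].
\end{align*}
For $N=1$ we also put $D_0(p)=1/P$. The region $\cR_G$ consists of all $(R,D)$ for which some $p$ satisfies
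\begin{equation}\label{eq:region}
\sum_{j\in\Gamma}R_j\ge \Rc(\Gamma,p)\quad\text{for all }\Gamma\subseteq\Lambda,\qquad D_j\ge D_j(p)\quad\text{for all } j.
\end{equation}
\end{DEFI}

These quantities are the mutual informations and estimation errors of Theorem~\ref{th:bt} for the above test channels. Hence $\cR_G\subseteq\cR$.

\subsection{Rate bounds}

Our main results say when no code can do better. They are proved in Appendices~\ref{app:many} and~\ref{app:two}.

\begin{THEO}{\em(Any number of sensors)}\label{th:many}
For every $J$ and every memoryless Gaussian common/innovation ensemble, $\cR=\cR_G$. This holds with or without a distortion constraint on the common component.
\end{THEO}

\begin{THEO}{\em(Two sensors with memory)}\label{th:two}
Let $J=2$, and let the pairs $(x_1(n),x_2(n))$, $1\le n\le N$, be independent centered Gaussians with arbitrary positive definite covariances. Then $\cR=\cR_G$.
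\end{THEO}

In Theorem~\ref{th:two} the region $\cR_G$ is determined by the test channels. It does not depend on how a pair is written in the form~(\ref{eq:model}), and it is also defined for uncorrelated pairs.

By Theorem~\ref{th:many}, the region $\cR_G$ always contains everything that can be achieved by applying a separate code to each coefficient $n$. The next result, proved in Appendix~\ref{app:fail}, shows that this is not always enough.

\begin{THEO}{\em(Separate coding of coefficients can fail)}\label{th:fail}
There is an ensemble~(\ref{eq:model}) with $J=7$ and $N=2$, and a constant $a>0$, such that
\[
\min_{(R,D)\in\cR}\ \sum_{j\in\Lambda}(2R_j+aD_j)\ <\ \min_{(R,D)\in\cR_G}\ \sum_{j\in\Lambda}(2R_j+aD_j).
\]
\end{THEO}

\subsection{Discussion}

The conditional rate plays the role of the conditional sparsity in~\cite{DCS}. Its first term charges each sensor in $\Gamma$ for its own innovation. Its second term charges the set for the knowledge of $z_C$ that the remaining sensors do not provide. No convex hull is needed in~(\ref{eq:region}).

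The difficulty in the converse is that a code might save rate by leaving $z_C$ more uncertain than the Gaussian scheme does, while still locating every $x_j$ accurately. In the CEO problem, the distortion constraint on $z_C$ penalizes this directly. Here it must be ruled out through the distortions of the signals, although some of these may carry no weight at all.

We expand the cost of an arbitrary code around a stationary Gaussian scheme. Exactly one term in the expansion is negative, namely the excess uncertainty in $z_C$. We then bound each distortion in two ways, by orthogonal projection and by the strong entropy power inequality. Stationarity dictates a mixture of the two bounds, different for each sensor, that turns the expansion into a sum of squares.

\section{Sparse Signals and Stationary Signals}\label{sec:apps}

Both corollaries below are proved in Appendix~\ref{app:cor}.

\subsection{Common sparse supports}

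In the model JSM-2 of~\cite{DCS}, all signals have the same sparse support. Suppose that each position belongs to the support independently with probability $S\in(0,1)$, and that the values on the support are i.i.d.\ draws from a memoryless ensemble~(\ref{eq:model}). The decoder does not know the support. It must identify the support with vanishing error probability and also estimate the signals. Rates and distortions are measured per position, and $H(S)$ denotes the binary entropy.

\begin{CORO}\label{cor:sparse}
The rate-distortion region of this model consists of the tuples
\[
\big(S\,R+H(S)\,\pi,\ S\,D\big),\qquad (R,D)\in\cR_G,\quad \pi_j\ge0,\quad \sum_{j\in\Lambda}\pi_j=1 .
\]
\end{CORO}

In words, the locations are paid for once, and the sensors may divide that cost as they wish.

\subsection{Jointly stationary processes}

Fix weights $\mu_1\ge\mu_2>0$ and $a_1,a_2>0$. For a positive definite Hermitian $2\times2$ matrix $\Sigma$, let
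\[
\Phi(\Sigma)=\min_{Q=\mathrm{diag}(\gamma_1,\gamma_2)\succeq0}\Big\{\mu_1\log\det(I+Q\Sigma)-(\mu_1-\mu_2)\log(1+\gamma_2\Sigma_{22})+\sum_{j=1}^2a_j\big[(\Sigma^{-1}+Q)^{-1}\big]_{jj}\Big\}.
\]

\begin{CORO}\label{cor:stat}
Let two sensors observe jointly stationary centered Gaussian processes with a continuous positive definite spectral density matrix $\Sigma(\omega)$. Then the infimum over all codes, with rates and distortions measured per sample, is
\[
\inf\ \sum_{j=1}^2(2\mu_jR_j+a_jD_j)=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi(\Sigma(\omega))\,d\omega .
\]
\end{CORO}

The region is closed and convex, so this formula and its mirror image for $\mu_2\ge\mu_1$ determine it completely.

\section{Discussion and Conclusions}\label{sec:disc}

We have found the exact tradeoff between rate and distortion for memoryless Gaussian common/innovation ensembles of any size, and for two stationary Gaussian sources with memory. The converses hold for all encoders. In particular, they bound every DCS system that quantizes its measurements of these sources.

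Several questions remain open. For three or more sensors with memory we do not know the region. The example behind Theorem~\ref{th:fail} uses seven sensors and gains that vary with $n$, so separate coding may still be optimal for fewer sensors or for unit gains. We do not treat two Gaussian vectors that cannot be split into independent pairs by orthogonal transforms. We also do not treat innovations with distinct unknown supports, as in the models JSM-1 and JSM-3 of~\cite{DCS}. Finally, our results concern fundamental limits and do not provide practical codes.

\appendix

\section{Reduction to Stationary Points}\label{app:stat}

Let $\mu_j\ge0$ and $a_j\ge0$ be weights on the rates and distortions, with $a_0=0$ if $z_C$ is not reproduced. Label the sensors so that $\mu_1\ge\dots\ge\mu_J$, and put $\mu_{J+1}=0$. The subscripts ``$>k$'', ``$\ge k$'', and ``$\le k$'' denote the corresponding sets of sensors. Define
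\[
F(p)=2\sum_{k=1}^J(\mu_k-\mu_{k+1})\,\Rc(\{1,\dots,k\},p)+\sum_ja_jD_j(p).
\]
We call $p$ {\em stationary} if every derivative $\nu_j(n)=\partial F/\partial p_j(n)$ is nonnegative, and is zero whenever $p_j(n)>0$.

\begin{LEMM}\label{lem:stat}
If $(R,D)\notin\cR_G$, then there are weights and a stationary point $p$ such that $2\sum_j\mu_jR_j+\sum_ja_jD_j<F(p)$.
\end{LEMM}

\noindent{\bf Proof:} Consider the smooth functions $(\Rc(\Gamma,p)-\sum_{j\in\Gamma}R_j)/|\Gamma|$ for $\Gamma\neq\emptyset$, together with the functions $D_j(p)-D_j$. Their maximum tends to infinity as any $p_j(n)$ approaches $c_j(n)$. It therefore has a minimizer $p^*$, and its minimum value $t$ is positive. Put $R_j^*=R_j+t$ and $D_j^*=D_j+t$. Then $(R^*,D^*)$ satisfies~(\ref{eq:region}) at $p^*$.

No feasible direction at $p^*$ decreases all the maximal functions to first order. By the minimax theorem, there are weights $\omega_\Gamma,a_j\ge0$, not all zero and supported on the constraints that are tight for $(R^*,D^*)$, such that
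\[
\widetilde F(p)=2\sum_\Gamma\omega_\Gamma\Rc(\Gamma,p)+\sum_ja_jD_j(p)
\]
has nonnegative derivative at $p^*$ in every feasible direction. Let $\mu_j=\sum_{\Gamma\ni j}\omega_\Gamma$, and label the sensors accordingly.

For every $p$, the function $\Gamma\mapsto\Rc(\Gamma,p)$ is supermodular, because the logarithm is concave. Hence the rates $\Rc(\{1,\dots,j\},p)-\Rc(\{1,\dots,j-1\},p)$ satisfy all the rate constraints in~(\ref{eq:region}). Summing these constraints with weights $\omega_\Gamma$ gives $F(p)\ge\widetilde F(p)$. On the other hand,
\[
F(p^*)\le 2\sum_j\mu_jR_j^*+\sum_ja_jD_j^*=\widetilde F(p^*).
\]
So $F$ touches $\widetilde F$ from above at $p^*$, and $p^*$ is stationary for $F$. The strict inequality follows from $t>0$. \qed

\medskip
To prove $\cR=\cR_G$, it is therefore enough to show that
\begin{equation}\label{eq:goal}
2\sum_j\mu_jR_j+\sum_ja_jD_j\ge F(p)
\end{equation}
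for every code, all weights, and every stationary $p$.

We record the derivatives of $F$. Fix $n$ and omit it from the notation. Let
\[
\kappa_j=\frac{q_j}P,\qquad b_j=\frac{a_jh_j^2}{c_j^2},\qquad \ell_k=\frac{\mu_k-\mu_{k+1}}{P_{>k}},\qquad
m_j=\frac{\mu_1}P-\sum_{k<j}\ell_k-\frac{a_0}{P^2}-\sum_{i\in\Lambda}b_i\kappa_i^2 .
\]
Differentiation gives
\begin{equation}\label{eq:nu}
\nu_j=\frac{\mu_j}{q_j}+m_j-b_j(1+2\kappa_j).
\end{equation}
With $A(y)=\{i:\mu_i\le y\}$, we can also write $m_j$ without reference to the labeling:
\begin{equation}\label{eq:m}
m_j=\frac{\mu_j}P-\int_{\mu_j}^\infty\Big(\frac1{P_{A(y)}}-\frac1P\Big)dy-\frac{a_0}{P^2}-\sum_ib_i\kappa_i^2\ \le\ \frac{\mu_j\kappa_j}{q_j}-\sum_ib_i\kappa_i^2 .
\end{equation}

\section{Expansion of an Arbitrary Code}\label{app:expand}

Fix a code and a parameter $p$; the two need not be related. Let $Z(n)\in\real^T$ collect the $T$ snapshots of $z_C(n)$. Let $X_j(n)=Z(n)+V_j(n)$ collect those of $x_j(n)/h_j(n)$, so that $V_j(n)\sim\mathcal N(0,I/c_j(n))$. We write $\mathbf Z$ and $\mathbf X_j$ for the full arrays over all $n$. For random vectors in $\real^T$, put $\langle Y,Y'\rangle=\E[Y\cdot Y']/T$ and $\|Y\|^2=\langle Y,Y\rangle$. As before, we omit $n$ when it is fixed.

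\medskip\noindent{\bf Scores:} Define
\[
s_j=c_j\,\E[V_j\mid\mathbf Z,W_j],\qquad d_j=\|s_j\|^2-p_j,\qquad \theta_j=s_j+p_jZ,\qquad \theta_A=\sum_{j\in A}\theta_j .
\]
The vector $s_j$ is the gradient of $\log\Pr(W_j\mid\mathbf Z)$ with respect to $Z(n)$. Given $\mathbf Z$, the pairs $(\mathbf X_j,W_j)$ are independent and the $s_j$ have mean zero. Hence $Z,s_1,\dots,s_J$ are mutually orthogonal. Since $s_j/c_j$ is an orthogonal projection of $V_j$,
\begin{equation}\label{eq:condvar}
c_j^2\,\big\|X_j-\E[X_j\mid\mathbf Z,W_\Lambda]\big\|^2=\|c_jV_j-s_j\|^2=q_j-d_j .
\end{equation}
A Gaussian maximizes entropy for a given variance. Therefore
\[
\frac2TH(W_j\mid\mathbf Z)=\frac2TI(\mathbf X_j;W_j\mid\mathbf Z)\ge\sum_n\log\frac{c_j}{q_j-d_j}.
\]
By convexity of $-\log$, we can write
\begin{equation}\label{eq:u}
\frac2TH(W_j\mid\mathbf Z)=u_j+\sum_n\Big[\log\frac{c_j}{q_j}+\frac{d_j}{q_j}\Big],\qquad u_j\ge0 .
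\end{equation}

\noindent{\bf Revealing the common component:} Let $Y_n(\tau)=\tau Z(n)+B_n(\tau)$, where the $B_n$ are standard Brownian motions in $\real^T$, independent of each other and of the signals. For $A\subseteq\Lambda$ and $t\ge0$, let $\cF_{A,t}$ be generated by $W_A$ and by all $Y_n(\tau)$ with $1\le n\le N$ and $\tau\le tP_A(n)$. These $\sigma$-fields increase with both $A$ and $t$. Let
\[
\Pi_{A,t}Y=Y-\E[Y\mid\cF_{A,t}]
\]
be the estimation error operator. It is an orthogonal projection.

Fix $A$, $t$, and $n$. Put $\tau=tP_A$ and $e=\Pi_{A,t}Z$. The gradient with respect to $Z(n)$ of the logarithm of the posterior density of $\mathbf Z$ given $\cF_{A,t}$ is
\[
\sigma=\sum_{j\in A}s_j-(p_0+\tau)Z+Y_n(\tau)=\sum_{j\in A}s_j-p_0Z+B_n(\tau).
\]
This density is a Gaussian density times smooth bounded functions with bounded gradients. Its gradient integrates to zero, so $\E[\sigma\mid\cF_{A,t}]=0$. The orthogonality relations give, with $d_A=\sum_{j\in A}d_j$,
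\begin{equation}\label{eq:sigma}
\|\sigma\|^2=P_A+\tau+d_A,\qquad\langle\sigma,e\rangle=\langle\sigma,Z\rangle=-1,\qquad\langle\sigma,\Pi_{A,t}\theta_j\rangle=\langle\sigma,\theta_j\rangle=d_j\quad(j\in A).
\end{equation}
Since $\theta_A=\sigma+(P_A+\tau)Z-Y_n(\tau)$, we have
\begin{equation}\label{eq:theta}
\Pi_{A,t}\theta_A=\sigma+(P_A+\tau)\,e .
\end{equation}
Taking squared norms and using~(\ref{eq:sigma}), we obtain
\begin{equation}\label{eq:mmse}
\|\Pi_{A,t}Z\|^2=\frac1{P_A(1+t)}+\frac{\|\Pi_{A,t}\theta_A\|^2-d_A}{P_A^2(1+t)^2}.
\end{equation}

\noindent{\bf Information about the common component:} Let $\mathbf Y_t$ denote the Brownian observations that enter $\cF_{A,t}$. Then $I(\mathbf Z;\mathbf Y_t)-I(\mathbf Z;\mathbf Y_t\mid W_A)=I(\mathbf Y_t;W_A)$, and this tends to $I(\mathbf Z;W_A)$ as $t\to\infty$. Apply Theorem~\ref{th:immse} to the array $(\sqrt{P_A(n)}Z(n))_n$, with and without conditioning on $W_A$. This gives
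\begin{equation}\label{eq:iota}
\frac2TI(\mathbf Z;W_A)=\sum_n\iota_A(n),\qquad \iota_A=\int_0^\infty P_A\Big[\frac1{p_0+tP_A}-\|\Pi_{A,t}Z\|^2\Big]dt .
\end{equation}
By~(\ref{eq:mmse}),
\begin{equation}\label{eq:iota2}
\iota_A=\log\frac{P_A}{p_0}+\frac{d_A-\delta_A}{P_A},\qquad \delta_A=\int_0^\infty\|\Pi_{A,t}\theta_A\|^2\frac{dt}{(1+t)^2}.
\end{equation}
From now on we write $\theta$, $d$, and $\delta$ for $\theta_\Lambda$, $d_\Lambda$, and $\delta_\Lambda$.

\medskip\noindent{\bf Distortions:} Take $A=\Lambda$ and $t=0$, and write $\Pi=\Pi_{\Lambda,0}$. We have $c_j\E[X_j\mid\mathbf Z,W_\Lambda]=q_jZ+\theta_j$. By~(\ref{eq:theta}), $\Pi(q_jZ+\theta_j)=\Pi(\kappa_j\theta+\theta_j)-\kappa_j\sigma$. The Pythagorean theorem, (\ref{eq:condvar}), and~(\ref{eq:sigma}) now give
\begin{equation}\label{eq:dist}
c_j^2\|\Pi X_j\|^2=q_j+\frac{q_j^2}P-(1+2\kappa_j)d_j-\kappa_j^2d+E_j,\qquad E_j=\|\Pi(\kappa_j\theta+\theta_j)\|^2 .
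\end{equation}
Also, by~(\ref{eq:mmse}), $\|\Pi Z\|^2=1/P+(E_0-d)/P^2$, where $E_0=\|\Pi\theta\|^2$.

\medskip\noindent{\bf The expansion:} For every $\Gamma$, conditional independence of the messages given $\mathbf Z$ yields
\[
T\sum_{j\in\Gamma}R_j\ge H(W_\Gamma\mid W_{\Lambda\setminus\Gamma})=I(\mathbf Z;W_\Lambda)-I(\mathbf Z;W_{\Lambda\setminus\Gamma})+\sum_{j\in\Gamma}H(W_j\mid\mathbf Z).
\]
Apply this to $\Gamma=\{1,\dots,k\}$ with weight $2(\mu_k-\mu_{k+1})/T$, sum over $k$, and add the weighted distortions. Using~(\ref{eq:u}) and~(\ref{eq:iota}), we get
\begin{equation}\label{eq:expand}
2\sum_j\mu_jR_j+\sum_ja_jD_j-F(p)\ \ge\ \sum_j\mu_ju_j+\sum_nG(n),
\end{equation}
where, at each $n$,
\begin{align}
G&=\sum_j\mu_jr_j+\sum_jb_j\Big[c_j^2\|\Pi X_j\|^2-q_j-\frac{q_j^2}P\Big]+a_0\Big[\|\Pi Z\|^2-\frac1P\Big],\label{eq:G1}\\
r_j&=\frac{d_j}{q_j}+\iota_{\ge j}-\iota_{>j}-\log\frac{P_{\ge j}}{P_{>j}} .\nonumber
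\end{align}
Substitute~(\ref{eq:iota2}) and~(\ref{eq:dist}) into~(\ref{eq:G1}). The coefficient of $d_j$ is exactly the derivative~(\ref{eq:nu}), so
\begin{equation}\label{eq:G2}
G=\sum_j\nu_jd_j-\frac{\mu_1}P\,\delta+\sum_{k<J}\ell_k\,\delta_{>k}+\sum_jb_jE_j+\frac{a_0}{P^2}E_0 .
\end{equation}

\noindent{\bf Comparing the terms:} Define the positive semidefinite form
\[
[Y,Y']=\int_0^\infty\langle\Pi_{\Lambda,t}Y,\Pi_{\Lambda,t}Y'\rangle\frac{dt}{(1+t)^2},\qquad [Y]^2=[Y,Y].
\]
The weight $dt/(1+t)^2$ has total mass one, and estimation errors shrink as the $\sigma$-field grows. Therefore
\begin{equation}\label{eq:compare}
\delta=[\theta]^2,\qquad\delta_{>k}\ge[\theta_{>k}]^2,\qquad E_j\ge[\kappa_j\theta+\theta_j]^2,\qquad E_0\ge[\theta]^2 .
\end{equation}

\section{Proof of Theorem~\ref{th:many}}\label{app:many}

Let $N=1$ and let $p$ be stationary. We prove~(\ref{eq:goal}).

\medskip\noindent{\bf Reduction to vanishing derivatives:} Suppose that $\nu_j>0$, so that $p_j=0$. Decrease $\mu_j$, relabeling the sensors as necessary. Because $p_j=0$, no $P_{A(y)}$ changes. By~(\ref{eq:nu}) and~(\ref{eq:m}), the other derivatives $\nu_i$ do not change. Nor does
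\[
F(p)=\sum_i\mu_i\log\frac{c_i}{q_i}+\int_0^\infty\log\frac P{P_{A(y)}}\,dy+\sum_ia_iD_i(p).
\]
The derivative $\nu_j$ is continuous in $\mu_j$ and is nonpositive at $\mu_j=0$, so we can stop when $\nu_j=0$. The left side of~(\ref{eq:goal}) has not increased. Repeating this for each sensor, we may assume that
\begin{equation}\label{eq:kkt}
b_j(1+2\kappa_j)=\frac{\mu_j}{q_j}+m_j\qquad\text{for all }j\in\Lambda .
\end{equation}
Combining~(\ref{eq:kkt}) with~(\ref{eq:m}) gives $b_j(1+\kappa_j)^2\le(1+\kappa_j)\mu_j/q_j$, that is, $b_j(1+\kappa_j)\le\mu_j/q_j$. Substituting this back into~(\ref{eq:kkt}) gives
\begin{equation}\label{eq:mb}
m_j\le b_j\kappa_j .
\end{equation}

\noindent{\bf A second bound on $E_j$:} Condition on the messages of all sensors other than $j$. The noise $V_j$ remains Gaussian and independent of $Z$, so Theorem~\ref{th:epi} applies to $Z\to X_j\to W_j$. The logarithm of the right side of~(\ref{eq:epi}) is jointly convex in $r$ and $h(Z\mid W)$. We may therefore average over the conditioning to obtain
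\[
\|\Pi X_j\|^2\ \ge\ e^{2h(X_j\mid W_\Lambda)/T}\ \ge\ e^{-4r}e^{2h(Z\mid W_\Lambda)/T}+e^{-2r}/c_j,\qquad r=H(W_j\mid Z)/T .
\]
By~(\ref{eq:u}), $e^{-2r}=(q_j/c_j)e^{-v}$ with $v=u_j+d_j/q_j$. By~(\ref{eq:iota2}), $e^{2h(Z\mid W_\Lambda)/T}=e^{(\delta-d)/P}/P$. Since $e^y\ge1+y$,
\[
c_j^2\|\Pi X_j\|^2\ \ge\ q_je^{-v}+\frac{q_j^2}Pe^{-2v+(\delta-d)/P}\ \ge\ q_j+\frac{q_j^2}P-q_j(1+2\kappa_j)v+\kappa_j^2(\delta-d).
\]
When we compare this with~(\ref{eq:dist}), the terms in $d_j$ and $d$ cancel, leaving
\begin{equation}\label{eq:E1}
E_j\ge\kappa_j^2\delta-q_j(1+2\kappa_j)u_j .
\end{equation}
From~(\ref{eq:compare}) we also have
\begin{equation}\label{eq:E2}
E_j\ge\kappa_j^2\delta+2\kappa_j[\theta,\theta_j].
\end{equation}

\noindent{\bf Mixing the two bounds:} Let $w_j=\max(m_j,0)$. By~(\ref{eq:mb}), $0\le w_j/\kappa_j\le b_j$. Use~(\ref{eq:E2}) with weight $w_j/\kappa_j$ and~(\ref{eq:E1}) with weight $b_j-w_j/\kappa_j$. By~(\ref{eq:kkt}), the resulting coefficient of $-u_j$ is
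\[
\Big(b_j-\frac{w_j}{\kappa_j}\Big)q_j(1+2\kappa_j)=\mu_j+q_j\Big(m_j-w_j\frac{1+2\kappa_j}{\kappa_j}\Big)\le\mu_j .
\]
Since $u_j\ge0$, it follows that
\[
\mu_ju_j+b_jE_j\ge b_j\kappa_j^2\delta+2w_j[\theta,\theta_j].
\]
Insert this and~(\ref{eq:compare}) into~(\ref{eq:G2}). All the $\nu_j$ vanish, and the coefficients of $\delta$ add up to $-m_1\ge-w_1$. Hence
\[
\sum_j\mu_ju_j+G\ \ge\ -w_1[\theta]^2+\sum_{k<J}\ell_k[\theta_{>k}]^2+2\sum_jw_j[\theta,\theta_j].
\]

\noindent{\bf Conclusion:} For $k<J$ we have $m_k-m_{k+1}=\ell_k\ge0$, and so $0\le w_k-w_{k+1}\le\ell_k$. Put $w_{J+1}=0$ and note that $\theta_{>J}=0$. Summation by parts shows that the last expression is at least
\[
\sum_{k=1}^J(w_k-w_{k+1})\Big(-[\theta]^2+[\theta_{>k}]^2+2[\theta,\theta-\theta_{>k}]\Big)=\sum_{k=1}^J(w_k-w_{k+1})\,[\theta-\theta_{>k}]^2\ \ge\ 0 .
\]
By~(\ref{eq:expand}), this proves~(\ref{eq:goal}). Lemma~\ref{lem:stat} and Theorem~\ref{th:bt} complete the proof. \qed

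\section{Proof of Theorem~\ref{th:two}}\label{app:two}

We may assume that every pair has nonzero correlation. Indeed, the distortions of a fixed code depend continuously on the covariances, and test channels that meet its rates have bounded $\gamma_j(n)$. The general case then follows by passing to a convergent subsequence of test channels.

Fix weights, with $a_0=0$, and a stationary point. Stationarity is a property of the parameters $\gamma_j(n)$, since $p_j(n)$ is a smooth function of $\gamma_j(n)$ with positive derivative. We are thus free to choose the representation~(\ref{eq:model}).

\medskip\noindent{\bf Choice of the common component:} Fix $n$. Multiply $x_1(n)$ and $x_2(n)$ by nonzero constants to obtain $y_1$ and $y_2$ whose inverse covariance given the test channel outputs is $\left(\begin{smallmatrix}1&-\rho\\-\rho&1\end{smallmatrix}\right)$, with $0<\rho<1$. The test channels change only the diagonal of the inverse covariance, so its unconditional off-diagonal entry is also $-\rho$. Define
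\[
z_C(n)=\sqrt\rho\,(y_1+y_2)+(\text{independent standard Gaussian noise}).
\]
Conditioning on $z_C(n)$ adds $\rho$ to every entry of the inverse covariance. So $y_1$ and $y_2$ are independent given $z_C(n)$, and their conditional means are nonzero multiples of it. This is a representation~(\ref{eq:model}).

Given the test channel outputs, the covariance of $(y_1,y_2,z_C(n))$ is symmetric in $y_1$ and $y_2$. The squared conditional correlation of $x_j(n)$ and $z_C(n)$ equals $\kappa_j/(1+\kappa_j)$. Hence $\kappa_1=\kappa_2=:\kappa$ and $q_1=q_2=:q$.

By~(\ref{eq:expand}), it suffices to show that $G(n)\ge0$ for each $n$. Fix $n$ for the rest of the proof.

\medskip\noindent{\bf Reduction to $\nu_1=0$:} Suppose that $p_j=0$. Then $d_j=\|\theta_j\|^2\ge[\theta_j]^2$. Moreover $P_{\ge j}=P_{>j}$ at this $n$, and $\cF_{>j,t}\subseteq\cF_{\ge j,t}$, so~(\ref{eq:iota}) gives $\iota_{\ge j}\ge\iota_{>j}$. Thus $r_j\ge0$. By~(\ref{eq:G1}), decreasing $\mu_j$ cannot increase $G(n)$. The identity~(\ref{eq:G2}) remains valid for the new weights as long as $\mu_1\ge\mu_2$.

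If $\nu_1>0$, then $p_1=0$, and we decrease $\mu_1$ until $\nu_1=0$ or $\mu_1=\mu_2$. This does not change $\nu_2$. If we reach $\mu_1=\mu_2$ with both derivatives positive, then $p_1=p_2=0$. In that case we decrease both weights together until one derivative vanishes, which happens at the latest when the weights reach zero. When $\mu_1=\mu_2$, the formula~(\ref{eq:G2}) is symmetric in the two sensors, so we may relabel them. We may therefore assume that
\[
\mu_1\ge\mu_2,\qquad\nu_1=0,\qquad\nu_2\ge0,\qquad\nu_2p_2=0 .
\]

\noindent{\bf A positive quadratic form:} We have $\nu_2d_2\ge\nu_2[\theta_2]^2$. So~(\ref{eq:G2}) and~(\ref{eq:compare}) give
\begin{align*}
G&\ge\nu_2[\theta_2]^2-\frac{\mu_1}P[\theta]^2+\ell_1[\theta_2]^2+\sum_{j=1}^2b_j[\kappa\theta+\theta_j]^2\\
&=\frac{\mu_1}q[\theta_1]^2+\frac{\mu_2}q[\theta_2]^2+2\beta[\theta_1,\theta_2],\qquad\beta=(b_1+b_2)\kappa(1+\kappa)-\frac{\mu_1\kappa}q .
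\end{align*}
The diagonal coefficients were evaluated with~(\ref{eq:nu}). By~(\ref{eq:nu}) and~(\ref{eq:m}), the conditions $\nu_1=0$ and $\nu_2\ge0$ imply
\[
b_1(1+\kappa)^2+b_2\kappa^2=(1+\kappa)\frac{\mu_1}q,\qquad b_2(1+\kappa)^2+b_1\kappa^2\le(1+\kappa)\frac{\mu_2}q .
\]
Subtracting shows that $b_1\ge b_2$. The first relation gives $\beta=b_2\kappa(1+2\kappa)/(1+\kappa)$, and the second then gives
\[
0\le\beta\le b_2\,\frac{(1+\kappa)^2+\kappa^2}{1+\kappa}\le\frac{\mu_2}q\le\frac{\mu_1}q .
\]
The quadratic form is therefore positive semidefinite, and $G(n)\ge0$. \qed

\section{Proof of Theorem~\ref{th:fail}}\label{app:fail}

Let $z_C(1)$ and $z_C(2)$ have variance $2$. Put $c=11/10$ and $a=c^2/3$, and let $\varepsilon>0$ be small. Call a coefficient {\em noisy} if it has gain $1$ and innovation variance $1/c$. Call it {\em faint} if it has gain $\varepsilon$ and innovation variance $\varepsilon^4$. For sensors $1,2,3$, the first coefficient is noisy and the second is faint. For sensors $4,5,6$, the roles are reversed. For sensor $7$, both coefficients are faint.

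\medskip\noindent{\bf Separate coding:} Drop the nonnegative innovation rates and distortions of the faint coefficients. Each $n$ then contributes at least
\[
\log(2P)+\sum_{j\ \text{noisy at }n}\Big[\log\frac c{q_j}+\frac13\Big(q_j+\frac{q_j^2}P\Big)\Big]
\]
to the cost of any point of $\cR_G$. This function is convex in the variables $\log P$ and $\log q_j$, and its gradient vanishes at $P=q_j=1$. So for every $\varepsilon$, the minimum over $\cR_G$ is at least
\[
F_0=2\log2+6\log c+4 .
\]

\noindent{\bf Joint coding:} Fix a small $t>0$ and put $\tau=t/10$. Sensors $1,2,3$ use the test channel
\[
U_j=x_j(1)+t\,x_j(2)/\varepsilon+(\text{Gaussian noise of variance }10-1/c).
\]
Sensors $4,5,6$ do the same with the two coefficients exchanged. Let
\[
M=\begin{pmatrix}1+\tau^2&-2\tau\\-2\tau&1+\tau^2\end{pmatrix},\qquad
Q=M-\frac12I-\frac3{10}\begin{pmatrix}1+t^2&2t\\2t&1+t^2\end{pmatrix}.
\]
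The matrix $Q$ equals $I/5$ at $t=0$, so it is positive definite for small $t$. Sensor $7$ uses $U_7=Q^{1/2}x_7/\varepsilon+(\text{standard Gaussian noise})$.

We evaluate this scheme in the limit $\varepsilon\to0$. The inverse covariance of $z_C$ given $U_\Lambda$ is $M$. Also $2I(x_j;U_j\mid z_C)$ equals $\log c$ for $j\le6$ and equals $0$ for $j=7$. Theorem~\ref{th:bt} thus permits
\[
2\sum_jR_j=2I(x_\Lambda;U_\Lambda)=\log\det(2M)+6\log c .
\]
For $j\le3$, the variance of $x_j(1)$ given $(z_C,U_\Lambda)$ is $1/c^2$. Its conditional mean is $(z_C(1)-\tau z_C(2))/c$ plus a multiple of $U_j$. Therefore $aD_j=\frac13(1+v^TM^{-1}v)$ with $v=(1,-\tau)^T$. For $j=4,5,6$ the same holds with $v'=(-\tau,1)^T$, and $D_7=0$. Since $vv^T+v'v'^T=M$, we get $\sum_jaD_j=4$.

Finally, $\det M=(1-\tau^2)^2$. The limiting cost is $F_0+2\log(1-\tau^2)<F_0$, and the strict inequality persists for small $\varepsilon>0$. \qed

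\section{Proofs of Corollaries~\ref{cor:sparse} and~\ref{cor:stat}}\label{app:cor}

{\bf Corollary~\ref{cor:sparse}:} Let the block length be $L$ and the support be $\Omega$. Every sensor knows $\Omega$ almost surely. A typical support has an index of $L(H(S)+o(1))$ nats, and sensor $j$ sends a fraction $\pi_j$ of that index. The sensors then apply Theorem~\ref{th:bt} to the first $L(S-o(1))$ positions of $\Omega$. This proves achievability.

For the converse, fix ordered weights and let $F^*=\min_pF(p)$. Conditioned on a value of $\Omega$, any code is a code for $|\Omega|$ snapshots of the memoryless ensemble. By the Slepian--Wolf theorem~\cite{SW}, repeating this code and binning its messages achieves the conditional entropies of $W_j$ given $W_{>j}$ as rates, with the same distortions in the limit. Theorem~\ref{th:many}, averaged over $\Omega$, therefore gives
\[
2\sum_j\mu_jH(W_j\mid W_{>j},\Omega)+L\sum_ja_jD_j\ge LSF^* .
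\]
Moreover,
\[
L\sum_j\mu_jR_j\ge\sum_k(\mu_k-\mu_{k+1})H(W_{\le k}\mid W_{>k})\ge\sum_j\mu_jH(W_j\mid W_{>j},\Omega)+\mu_JI(\Omega;W_\Lambda).
\]
By Fano's inequality, $I(\Omega;W_\Lambda)\ge L(H(S)-o(1))$. So every achievable tuple has weighted cost at least $SF^*+2\mu_JH(S)$. This is the minimum of the same cost over the set in the statement. That set is closed, convex, and closed under increasing any coordinate, so it contains every achievable tuple. \qed

\medskip\noindent{\bf Corollary~\ref{cor:stat}:} Let $\bar\Phi$ be the right side of the claimed formula. The function $\Phi$ is continuous, since its minimizers stay locally bounded. Let $\mathsf P_L$ be the law of $L$ consecutive samples of the two processes. Let $\mathsf Q_L$ be the law of the circularly stationary pair of length $L$ with spectrum $\Sigma(2\pi k/L)$.

Apply a real discrete Fourier transform at each sensor, followed by a phase rotation of each frequency at the second sensor. These orthogonal maps turn $\mathsf Q_L$ into $L$ independent real pairs, whose covariances are the matrices $\Sigma(2\pi k/L)$ with the off-diagonal entry replaced by its modulus. This replacement does not change $\Phi$. By Theorem~\ref{th:two}, the optimal cost per sample for $\mathsf Q_L$ is a Riemann sum that tends to $\bar\Phi$.

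For the converse, take any code of length $T$ for the true processes, and apply it to consecutive blocks of $\mathsf Q_L$, where $T$ divides $L$. As $L\to\infty$, the covariance of each block tends to that of $\mathsf P_T$. Hence the cost of the code is at least $\bar\Phi$.

For achievability, fix $\eta>0$. For each $\omega$, Theorem~\ref{th:bt} gives a finite code for the corresponding memoryless pair with cost below $\Phi(\Sigma(\omega))+\eta$. Its cost stays within $2\eta$ of $\Phi$ when it is applied to pairs from a small neighborhood of $\omega$. Finitely many such neighborhoods cover all frequencies. For large $L$, these finitely many codes therefore combine into a code for $\mathsf Q_L$ with mean cost at most $\bar\Phi+3\eta$ per sample.

Under $\mathsf Q_L$ the realized cost is a sum of independent terms with uniformly exponential tails. The event $\mathcal E$ that it exceeds $\bar\Phi+4\eta$ per sample thus has $\mathsf Q_L(\mathcal E)\le e^{-\alpha L}$ for some $\alpha>0$. The relative entropy $\mathrm{KL}(\mathsf P_L\|\mathsf Q_L)$ is $o(L)$. Indeed, its trace term is $o(L)$ by Fej\'er's theorem. Its determinant term is $o(L)$ by the block Szeg\H o theorem~\cite{Widom}, which states that $1/L$ times the log-determinant of the covariance of $\mathsf P_L$ tends to $\frac1{2\pi}\int\log\det\Sigma(\omega)\,d\omega$. By data processing,
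\[
\mathsf P_L(\mathcal E)\le\frac{\mathrm{KL}(\mathsf P_L\|\mathsf Q_L)+\log2}{\alpha L}\longrightarrow0 .
\]
The cost per sample has bounded second moment under $\mathsf P_L$, so its mean is at most $\bar\Phi+4\eta+o(1)$. \qed

\begin{thebibliography}{99}\small
\bibitem{SW} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' {\em IEEE Trans. Inf. Theory}, vol.~19, 1973.
\bibitem{BT} T.~Berger, ``Multiterminal source coding,'' in {\em The Information Theory Approach to Communications}, Springer, 1978; S.-Y. Tung, {\em Multiterminal Source Coding}, Ph.D. thesis, Cornell University, 1978.
\bibitem{WTV} A.~B. Wagner, S.~Tavildar, and P.~Viswanath, ``Rate region of the quadratic Gaussian two-encoder source-coding problem,'' {\em IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{DCS} D.~Baron, M.~F. Duarte, M.~B. Wakin, S.~Sarvotham, and R.~G. Baraniuk, ``Distributed compressive sensing,'' arXiv:0901.3403, 2009.
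\bibitem{Oo05} Y.~Oohama, ``Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder,'' {\em IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{PTR} V.~Prabhakaran, D.~Tse, and K.~Ramchandran, ``Rate region of the quadratic Gaussian CEO problem,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2004.
\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' {\em IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{Cou} T.~A. Courtade, ``A strong entropy power inequality,'' {\em IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Oo97} Y.~Oohama, ``Gaussian multiterminal source coding,'' {\em IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{WCW} J.~Wang, J.~Chen, and X.~Wu, ``On the sum rate of Gaussian multiterminal source coding: New proofs and results,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010.
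\bibitem{TVW} S.~Tavildar, P.~Viswanath, and A.~B. Wagner, ``The Gaussian many-help-one distributed source coding problem,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{YZX} Y.~Yang, Y.~Zhang, and Z.~Xiong, ``A new sufficient condition for sum-rate tightness in quadratic Gaussian multiterminal source coding,'' {\em IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Oo14} Y.~Oohama, ``Indirect and direct Gaussian distributed source coding problems,'' {\em IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{GDV} M.~Gastpar, P.~L. Dragotti, and M.~Vetterli, ``The distributed Karhunen--Lo\`eve transform,'' {\em IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{ZB} R.~Zamir and T.~Berger, ``Multiterminal source coding with high resolution,'' {\em IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{WC} J.~Wang and J.~Chen, ``Vector Gaussian two-terminal source coding,'' {\em IEEE Trans. Inf. Theory}, vol.~59, 2013; ``Vector Gaussian multiterminal source coding,'' ibid., vol.~60, 2014.
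\bibitem{RW} M.~S. Rahman and A.~B. Wagner, ``Rate region of the vector Gaussian one-helper source-coding problem,'' {\em IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{EU} E.~Ekrem and S.~Ulukus, ``An outer bound for the vector Gaussian CEO problem,'' {\em IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{KP} D.~Krithivasan and S.~S. Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' {\em IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{Duarte} M.~F. Duarte, M.~B. Wakin, D.~Baron, S.~Sarvotham, and R.~G. Baraniuk, ``Measurement bounds for sparse signal ensembles via graphical models,'' arXiv:1102.2677, 2011.
\bibitem{CRM} G.~Coluccia, A.~Roumy, and E.~Magli, ``Operational rate-distortion performance of single-source and distributed compressed sensing,'' arXiv:1404.1237, 2014.
\bibitem{ELS} R.~Eldan, J.~Lehec, and Y.~Shenfeld, ``Stability of the logarithmic Sobolev inequality via the F\"ollmer process,'' {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~56, 2020.
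\bibitem{Widom} H.~Widom, ``Asymptotic behavior of block Toeplitz matrices and determinants,'' {\em Adv. Math.}, vol.~13, 1974.
\end{thebibliography}

\end{document}
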